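# A short proof of the Brown–Pedersen theorem on the non-stable K-theory of extremally rich C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown and Pedersen proved weak cancellation for three classes of extremally rich C\*-algebras. They also showed that, for extremally rich algebras, weak cancellation implies $K_1$-bijectivity, $K_e$-bijectivity, good index theory and two forms of $K_0$-surjectivity. We give a short proof of these results in full generality. Its main tool is a single step of Gaussian elimination.

## 1. The theorem

Ideals are closed and two-sided. We write $A^+$ for $A$ with a new unit adjoined, and $U(A)$ for the group of unitaries in $1+A$.

An *extremal* of a unital C\*-algebra $C$ is a partial isometry $v$ with $(1-vv^*)C(1-v^*v)=0$. The projections $1-vv^*$ and $1-v^*v$ are its left and right *defect projections*, and they generate its *defect ideals*. An element is *quasi-invertible* if it equals $vh$, with $v$ extremal and $h$ positive and invertible in $v^*vCv^*v$.

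The algebra $A$ is *extremally rich* if the quasi-invertibles are dense in $A^+$, and *isometrically rich* if the one-sided invertibles are dense. The defect projections of the extremals of $A^+$ lie in $A$, and generate an ideal $\mathcal D(A)$. We consider the following properties of $A$.

- *Weak cancellation:* projections of $A$ that generate the same ideal $I$ and have the same class in $K_0(I)$ are Murray–von Neumann equivalent.
- *$K_1$-injectivity, surjectivity, bijectivity:* the map $\pi_0U(A)\to K_1(A)$ has the named property.
- *Weak $K_0$-surjectivity:* the map $\pi_1U(A)=\pi_0U(SA)\to K_0(A)$ is onto.
- *Strong $K_0$-surjectivity:* the classes of projections in $A$ generate $K_0(A)$.
- *Good index theory:* if $A$ is an ideal of a unital C\*-algebra $E$, every unitary of $E/A$ with index zero in $K_0(A)$ lifts to a unitary of $E$.
- *$K_e$-bijectivity:* the homotopy classes of extremals of $A^+$ map bijectively onto the extremal $K$-set $K_e(A)$, which is recalled in §7.

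For unital $A$, Brown and Pedersen use $A$ in place of $A^+=A\oplus\mathbb C$. This changes none of these notions.

**Theorem (Brown–Pedersen [BP]).** *Let $A$ be extremally rich.*

**(a)** *Each of the following implies that $A$ has weak cancellation:*

- *(i) $A$ has real rank zero;*
- *(ii) $\mathcal D(I)=I$ whenever $I$ is the left defect ideal of an extremal of $A^+$;*
- *(iii) $A$ is isometrically rich.*

**(b)** *Suppose $A$ has weak cancellation. Then so does $A^+\otimes\mathbb K$. Moreover, $A$ has $K_1$-bijectivity, $K_e$-bijectivity, good index theory and weak $K_0$-surjectivity, and $\mathcal D(A)$ has strong $K_0$-surjectivity.*

**(c)** *If an ideal $I$ and the quotient $A/I$ have weak cancellation, then so does $A$.*

Parts (a) and (b) give the summary theorem [BP, Theorem 6.10]. Part (c) is not needed for it, and is included to cover all the results in the abstract of [BP].

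Condition (ii) holds if every defect projection $x$ is properly infinite, since $xAx$ then contains an isometry whose defect dominates a copy of $x$. In particular it holds if $A$ is purely infinite [KR, Theorem 4.16].

### Previous work

The models for the theorem are Rieffel's results for stable rank one [R1, R2] and Cuntz's for purely infinite simple algebras [C]. Nagy [N] proved good index theory in stable rank one, and Lin [L] proved $K_1$-injectivity in real rank zero. For QB-rings, the algebraic counterpart of extremally rich algebras, Ara and Perera [AP] proved $K_1$-surjectivity and lifting of units under separativity. They also proved separativity for a class containing the prime QB-rings. I know of no proof of the whole theorem other than that of [BP].

### What is new

The contribution is the proof, which is simpler in three places.

1. All three cases of (a), and the passage to unitizations and matrices, follow from one identity, (4) below. In [BP] these steps use extremally rich bimodules, a normal form for extremal $2\times2$ matrices, a structural characterization of weak cancellation and an extension lemma. We need none of them.
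2. $K_1$-surjectivity follows from the convexity of a unit ball, and the statements about $K_e$ are then deduced from those about unitaries. This replaces the matrix reductions of [BP, Lemmas 4.1–4.3].
3. The lemma that gives $K_1$-surjectivity also makes the room needed for $K_1$-injectivity. This removes Zorn's lemma, the spectral case distinction and the stabilization theorem from [BP, Lemmas 6.4–6.5]. We never need weak cancellation to pass to quotients.

Some ideas are retained from [BP]: applying Lin's theorem to a commutator, descending twice along defect ideals, and comparing extremals through a factorization $u=gvh$. Deriving good index theory from cancellation follows Nagy's approach; compare [BP, Remark 5.9(ii)]. Performing a stable homotopy inside a spare projection is Cuntz's idea.

We do not decide whether every extremally rich algebra has weak cancellation.

## 2. Quoted results and notation

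Beyond standard K-theory we use three earlier results, all of which [BP] also uses.

**(F1)** Extremal richness passes to hereditary subalgebras, quotients and matrix algebras [BP2, §§3–4].

**(F2)** An algebra $C$ of stable rank one is $K_1$-injective [R2, Theorem 2.10] and weakly $K_0$-surjective. The second assertion follows from Rieffel's bound $\operatorname{csr}C(\mathbb T,C^+)\le2$ [R1, Corollary 8.6], which makes $C(\mathbb T,C^+)$ $K_1$-surjective.

**(F3)** An algebra of real rank zero is $K_1$-injective [L, Lemma 2.2]. Real rank zero passes to unitizations, matrix algebras, corners and quotients [BP1]. We use (F3) only for (a)(i).

The standard K-theory includes the six-term sequence, continuity, and the lifting of null-homotopic unitaries from quotients. It also includes the fact that the inclusion of a full hereditary subalgebra induces isomorphisms on $K_0$ and $K_1$. By polar decomposition, we need not distinguish homotopy through invertibles from homotopy through unitaries. We denote homotopy by $\simeq$.

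Throughout, $A$ is extremally rich and $R=A^+\otimes\mathbb K$. We regard $A^+$ as a corner of $R$, with unit $1$. Every corner of $R$ is extremally rich by (F1).

For projections of $R$ we use $\sim$, $\precsim$ and $\oplus$ as usual. We write $na$ for the $n$-fold direct sum, and $\langle a\rangle$ for the ideal of $R$ generated by $a$. Recall that for projections $a,b\in\langle f\rangle$,

$$[a]=[b]\text{ in }K_0(\langle f\rangle)\iff a\oplus nf\sim b\oplus nf\text{ for some }n.\tag{1}$$

We treat $T\in bRa$ as an operator $T\colon a\to b$. It is *unitary* if $T^*T=a$ and $TT^*=b$. A partial isometry $w\colon a\to b$ has *kernel* $a-w^*w$ and *cokernel* $b-ww^*$.

Projections $x,y$ are *disjoint* if $xRy=0$, that is, if $\langle x\rangle\cap\langle y\rangle=0$. If $B\subset R$ is hereditary, the two defect projections $x,y$ of an extremal of $B^+$ satisfy

$$x,y\in B,\qquad xRy=xBy=0,\qquad [x]=[y]\text{ in }K_0(B).\tag{2}$$

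## 3. Two elementary lemmas

**Lemma 1.** *Let $x,y$ be disjoint and let $S\colon a\oplus y\to b\oplus x$ be unitary. Then $w=bSa$ is a partial isometry $a\to b$ with kernel $S^*xS$ and cokernel $SyS^*$. With $f=w^*w$,*

$$a\sim f\oplus x,\qquad b\sim f\oplus y,\qquad \langle f\rangle=\langle a\rangle\cap\langle b\rangle .$$

*Proof.* Since $xSy=0$, we have $S^*xS\le a$ and $SyS^*\le b$. Hence $S$ carries $a-S^*xS$ onto $b-SyS^*$, and this restriction is $w$. Modulo $\langle f\rangle$, the projections $a$ and $b$ equal the kernel and cokernel of $w$, which are disjoint. So $\langle a\rangle\cap\langle b\rangle\subset\langle f\rangle$. The reverse inclusion is clear. ∎

The same argument shows that $\langle v^*v\rangle=\langle e\rangle$ for every extremal $v$ of $eRe$.

Call $(x,y)$ a *defect pair for $e$* if $x,y$ are disjoint and $e\oplus x\sim e\oplus y$. The cokernel and kernel of an extremal of $eRe$ form such a pair. By Lemma 1, every defect pair for $e$ arises in this way, up to equivalence. If $(x,y)$ is a defect pair for $e$, so is $(nx,ny)$. Thus Lemma 1 gives

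$$nx\precsim e\quad\text{and}\quad ny\precsim e\qquad\text{for all }n.\tag{3}$$

**Lemma 2 (elimination).** *Let $T\colon a\oplus c\to b\oplus c$ be invertible. There are an extremal $v$ of $cRc$, with cokernel $x$ and kernel $y$, and a unitary $S\colon a\oplus y\to b\oplus x$, such that $T\simeq S+v$.*

*Proof.* After a small perturbation, $t=cTc$ is quasi-invertible. Let $v$ be its polar part, so that $t\colon c-y\to c-x$ is invertible. As an operator from $(a\oplus y)\oplus(c-y)$ to $(b\oplus x)\oplus(c-x)$,

$$T=\begin{pmatrix}\alpha&\beta\\ \gamma&t\end{pmatrix}
=\begin{pmatrix}1&\beta t^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}\alpha-\beta t^{-1}\gamma&0\\0&t\end{pmatrix}
\begin{pmatrix}1&0\\t^{-1}\gamma&1\end{pmatrix}.$$

Shrink the off-diagonal entries of the outer factors to zero. Then deform the two invertible entries of the middle factor to their polar parts. ∎

## 4. Weak cancellation

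Call a projection $e\in R$ *cancellable* if

$$a\oplus e\sim b\oplus e,\quad e\precsim a,\quad e\precsim b\qquad\Longrightarrow\qquad a\sim b.$$

If every projection is cancellable, then $R$ has weak cancellation. Indeed, let $a,b$ generate the same ideal $J$ and have the same class in $K_0(J)$. Then $a\oplus c\sim b\oplus c$ for some $c$. Lemmas 2 and 1 give a projection $f\precsim a,b$ that generates $J$. By (1), $a\oplus nf\sim b\oplus nf$ for some $n$, and we cancel the copies of $f$ one at a time.

Weak cancellation clearly passes to hereditary subalgebras. The next proposition therefore proves (a) and the first assertion of (b).

**Proposition 3.** *Suppose $A$ satisfies (i), (ii) or (iii), or has weak cancellation. Then every projection of $R$ is cancellable.*

*Proof.* Let $a\oplus e\sim b\oplus e$ with $e\precsim a,b$. Lemma 2 gives an extremal $v$ of $eRe$, with cokernel $x$ and kernel $y$, such that $a\oplus y\sim b\oplus x$. Since $e\precsim a,b$, the pair $(x,y)$ is a defect pair for both $a$ and $b$. Hence

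$$a\oplus x\ \sim\ a\oplus y\ \sim\ b\oplus x\ \sim\ b\oplus y.\tag{4}$$

Assume first that $e\le1$. Then $x,y$ are the defect projections of the extremal $v'=v+1-e$ of $A^+$. We show that $a\sim b$ under each hypothesis.

*Case (iii).* By (4) it suffices to show that $x=0$ or $y=0$. Take a one-sided invertible $t$ with $\|t-v'\|<1$; by symmetry, assume it is left invertible. Modulo $\langle x\rangle$, the element $tv'^*$ is invertible. Hence so is $t$, and so is $v'$. Thus $y\in\langle x\rangle$, which forces $y=0$.

*Case (ii).* Let $I=A\cap\langle x\rangle$. Since $x\in\mathcal D(I)$, we have $x\precsim x_1\oplus\dots\oplus x_k$ for some defect projections $x_i$ of $I^+$. By (2) and (1), there is an $n$ such that each $x_i$ belongs to a defect pair for $nx$. By (3), $Nx\precsim knx$ for all $N$.

So, with $m=kn$, we have $mx\sim mx\oplus x\oplus z$ for some $z$. Since $mx\precsim e\precsim a,b$, it follows from (4) that

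$$a\sim a\oplus x\oplus z\sim b\oplus x\oplus z\sim b.$$

*Case (i).* Put $I=\langle x\rangle$ and $J=\langle y\rangle$. Lemma 1 gives a partial isometry $w\colon a\to b$ with kernel equivalent to $x$ and cokernel equivalent to $y$. Transport $v$ to copies of $e$ under $a$ and under $b$, and extend by the identity. This gives $v_a\in aRa$ and $v_b\in bRb$.

Choose a partial isometry $s_1\in J$ from the kernel of $v_a$ onto the cokernel of $w$. Choose $s_2\in I$ from the kernel of $w$ onto the cokernel of $v_b$. Then

$$z_1=wv_a+s_1\qquad\text{and}\qquad z_2=v_bw+s_2$$

are unitaries $a\to b$ modulo $I$ and modulo $J$, respectively.

Modulo $I+J$ we have $z_2z_1^*=v_b\,(wv_aw^*)^*$. This unitary of the corner $b(R/(I+J))b$ has $K_1$-class $[v]-[v]=0$. By (F3) it is null-homotopic, so it lifts to a unitary $g\in bRb$. Write $gz_1-z_2=i+j$ with $i\in bIa$ and $j\in bJa$. The operator $gz_1-i=z_2+j$ is unitary both modulo $I$ and modulo $J$. Since $I\cap J=0$, it is a unitary $a\to b$.

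*Case of weak cancellation.* Write $a\sim a'\oplus x$ and $b\sim b'\oplus x$. By (4), $a'\oplus2x\sim b'\oplus2x$. Lemmas 2 and 1 give $a'\sim f\oplus x_1$ and $b'\sim f\oplus y_1$, where $(x_1,y_1)$ is a defect pair for $2x$.

The projections $x\oplus x_1$ and $x\oplus y_1$ both generate $\langle x\rangle$ and have the same class in $K_0(\langle x\rangle)$. By (3), both are $\precsim3x\precsim1$. As $x\in A$, they are equivalent to projections of $A$. Weak cancellation in $A$ makes them equivalent, and adding $f$ gives $a\sim b$.

*General $e$.* We have shown that every projection $\precsim1$ is cancellable. In general $e\precsim n1$ for some $n$, so $n1\oplus x\sim n1\oplus y$. Cancelling copies of $1$ gives $1\oplus x\sim1\oplus y$. Hence $x\precsim1$ by (3), and $x$ is cancellable. Since $x\precsim a,b$, (4) gives $a\sim b$. ∎

**In §§5–7 we assume that $A$ has weak cancellation.** Then so does $R$. Everything proved for $A$ also applies to its hereditary subalgebras.

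## 5. $K_1$-surjectivity and good index theory

**Lemma 4 (compression).** *If $c\precsim a$, every unitary $T\colon a\oplus c\to a\oplus c$ is homotopic to one of the form $T'\oplus c$.*

*Proof.* By Lemma 2 we may assume $T=S+v$, so that $Tc=Sy+v$. Fix an isometry $j_0\colon c\to a$, and consider the projections

$$a-j_0yj_0^*\qquad\text{and}\qquad a-SyS^*.$$

The first generates $\langle a\rangle$ because $c-y=v^*v$ generates $\langle c\rangle$. The second generates $\langle a\rangle$ by Lemma 1. They have the same class in $K_0(\langle a\rangle)$, so there is a partial isometry $r$ from the first onto the second. Then $j=Sy+rj_0$ is an isometry $c\to a$ with $jy=Sy$.

For each contraction $z\in cRc$, the operator

$$V(z)=j(c-z^*z)^{1/2}+z$$

is an isometry $c\to a\oplus c$. We have $V(c)=c$ and $V(v)=Tc$. The line segment from $c$ to $v$ therefore gives a path of isometries $V_t$ from $c$ to $Tc$.

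Choose a path of unitaries $G_t$, starting at the identity, with $G_tcG_t^*=V_tV_t^*$. Then $W_t=G_ta+V_t$ is a path of unitaries starting at the identity, and $W_1c=Tc$. So $T\simeq W_1^*T$, which has the required form. ∎

**$K_1$-surjectivity.** Taking $a=nc$ for $n=1,2,\dots$ shows that every corner $cRc$ is $K_1$-surjective. The case $c=1$ gives the result for $A$.

**Good index theory.** Let $A$ be an ideal of a unital algebra $E$. We may assume $A\ne E$, so that $A^+=A+\mathbb C1\subset E$. Let $\bar u\in E/A$ be a unitary of index zero. By exactness, some $\bar u\oplus1_n$ is homotopic to a liftable unitary. Hence it lifts to a unitary $T\in M_{n+1}(E)$.

Put $Q=1\oplus0_n$ and $P=0\oplus1_n$. The entries of $TP-P$ lie in $A$. Therefore

$$d=TQT^*=1_{n+1}-(TP)(TP)^*$$

lies in $Q+M_{n+1}(A)$, and $[d]=[Q]$ in $K_0(A^+)$.

Since $d$ is full in $M_{n+1}(E)$, the ideal it generates in $M_{n+1}(A^+)$ contains $M_{n+1}(A)$. As $d\notin M_{n+1}(A)$, it is full in $M_{n+1}(A^+)$. Weak cancellation gives $z\in M_{n+1}(A^+)$ with $z^*z=Q$ and $zz^*=d$. After multiplying by a scalar, $z\in Q+M_{n+1}(A)$. Then $z^*TQ$ is a unitary of $QM_{n+1}(E)Q=E$ that lifts $\bar u$. ∎

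## 6. $K_1$-injectivity and $K_0$-surjectivity

**Lemma 5.** *Let $B$ be a hereditary subalgebra of $\langle p\rangle$. Every finite direct sum of defect projections of $B^+$ is $\precsim p$.*

*Proof.* By (2), it suffices to prove $x_1\oplus\dots\oplus x_k\precsim p$ whenever each $(x_i,y_i)$ is a disjoint pair in $\langle p\rangle$ with $[x_i]=[y_i]$ in $K_0(\langle p\rangle)$. We use induction on $k$, the case $k=0$ being trivial.

Put $X=x_1\oplus\dots\oplus x_{k-1}$. The induction hypothesis for the pairs $(2x_i,2y_i)$ gives $2X\precsim p$. So $p\sim X\oplus d$ with $X\precsim d$, and $\langle d\rangle=\langle p\rangle$. Weak cancellation gives $d\oplus x_k\sim d\oplus y_k$. Hence $x_k\precsim d$ by (3). ∎

Let $\mathcal P(A)$ be the set of projections of $A$ that are equivalent to finite direct sums of defect projections of $A^+$. By Lemma 5 with $p=1$, every such sum is equivalent to a member of $\mathcal P(A)$. So the ideals $I_q$ of $A$ generated by the projections $q\in\mathcal P(A)$ form a directed family, whose union is dense in $D=\mathcal D(A)$.

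**Strong $K_0$-surjectivity of $D$.** Since $K_0(I_q)\cong K_0(qAq)$, continuity shows that $K_0(D)$ is generated by projections $e\precsim nq$ with $q\in\mathcal P(A)$. Each $nq$ is equivalent to a member of $\mathcal P(A)$. Hence each such $e$ is equivalent to a projection of $D$. ∎

Quasi-invertibles of $A^+$ become invertible modulo $D$, so $A/D$ has stable rank one. Consider the usual commutative diagram with exact rows, whose top row comes from path lifting:

$$\begin{array}{ccccccccccc}
\pi_1U(D)&\to&\pi_1U(A)&\to&\pi_1U(A/D)&\to&\pi_0U(D)&\to&\pi_0U(A)&\to&\pi_0U(A/D)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
K_0(D)&\to&K_0(A)&\to&K_0(A/D)&\to&K_1(D)&\to&K_1(A)&\to&K_1(A/D).
\end{array}\tag{5}$$

By (F2), the third vertical map is surjective and the sixth is injective.

**Lemma 6 (descent).** *Let $u\in U(A)$ have class zero in $K_1(A)$. Then, for some $q\in\mathcal P(A)$, $u$ is homotopic to an element of $U(I_q)$ with class zero in $K_1(I_q)$.*

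*Proof.* The sixth vertical map is injective, so $u\simeq u_1$ for some $u_1\in U(D)$. The class of $u_1$ in $K_1(D)$ comes from $K_0(A/D)$, hence from a loop in $U(A/D)$. Lifting this loop gives $h\in U(D)$ that is null-homotopic in $U(A)$ and has $[h]=[u_1]$ in $K_1(D)$. Thus $u\simeq h^*u_1$, and $[h^*u_1]=0$ in $K_1(D)$.

A small perturbation moves $h^*u_1$ into some $U(I_q)$. By continuity of $K_1$, its class in $K_1(I_q)$ vanishes after enlarging $I_q$. ∎

**$K_1$-injectivity.** Let $u\in U(A)$ have class zero. We descend, compress, and descend again.

1. By Lemma 6 we may assume that $u\in U(I)$ and $[u]=0$ in $K_1(I)$, where $I=I_p$ and $p\in\mathcal P(A)$. Since $2p\precsim1$, we may choose $p$ orthogonal to an equivalent projection of $I$.

2. Put $e=1-p$ and $B=eIe$. Apply Lemma 4 inside $I^+$, with $a=e$ and $c=p$. After rotating a scalar, we may assume $u\in U(B)$. The algebra $B$ contains a copy of $p$, so it is full in $I$. Hence $[u]=0$ in $K_1(B)$.

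3. By Lemma 6 for $B$, we may assume that $u\in U(J)$ and $[u]=0$ in $K_1(J)$, where $J$ is the ideal of $B$ generated by some $q\in\mathcal P(B)$.

Now $u$ acts as the identity on $p$, and Lemma 5 gives

$$nq\precsim p\qquad\text{for all }n.\tag{6}$$

Finite sums of elements of $BqB$ are dense in $J$. So we may replace $u$ by a nearby invertible $1+rs$, where $r\colon Q\to e$ and $s\colon e\to Q$ have entries in $J$, and $Q=mq$ for some $m$. Apply the factorization in Lemma 2 to the matrix below, with each diagonal entry in turn as pivot:

$$(e+rs)\oplus Q\ \simeq\ \begin{pmatrix}e&-r\\ s&Q\end{pmatrix}\ \simeq\ e\oplus(Q+sr).$$

These homotopies are constant modulo $J$. Thus the invertible $Q+sr\in M_m(qBq)$ has class zero in $K_1(J)\cong K_1(qBq)$. So $(Q+sr)\oplus nq$ is null-homotopic for some $n$, and therefore so is $(e+rs)\oplus(m+n)q$. By (6), the summand $(m+n)q$ can be placed under $p$. Hence $1+rs=(e+rs)+p$ is null-homotopic in $A^+$. ∎

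**Weak $K_0$-surjectivity.** The first vertical map of (5) is surjective: projections $e\in D$ generate $K_0(D)$, and $[e]$ is represented by the loop $\exp(2\pi ite)$. The third is surjective by (F2). The fourth is injective, by $K_1$-injectivity applied to $D$. By the four lemma, the second is surjective. ∎

## 7. $K_e$-bijectivity

The set $K_e(A)$ [BP3, Definitions 3.6] consists of classes of extremals in matrix algebras over $A^+$. Two extremals $u,v$ are identified if $u\oplus w$ and $v\oplus w$ are stably homotopic for some extremal $w$ whose defect ideals lie in the corresponding defect ideals of both $u$ and $v$. We use only two immediate consequences.

- Stably homotopic extremals have the same class.
- The class determines the left and right defect ideals $I,J$, and the class of the resulting unitary in $K_1(A^+/(I+J))$.

**Lemma 7.** *Let $u,v$ be extremals of $M_n(A^+)$ with equivalent kernels and equivalent cokernels. Then $u=gvh$ for some unitaries $g,h\in M_n(A^+)$.*

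*Proof.* The projections $u^*u$ and $v^*v$ are full and have the same $K_0$-class, so they are equivalent. Their complements are also equivalent. Hence $u^*u=h^*v^*vh$ for a unitary $h$. Now $uh^*v^*$ is a partial isometry from $vv^*$ onto $uu^*$. Adding a partial isometry between the cokernels gives a unitary $g$ with $gvh=u$. ∎

**Surjectivity.** Let $u$ be an extremal of $M_n(A^+)$, with cokernel $x$ and kernel $y$. Weak cancellation gives $1\oplus x\sim1\oplus y$. By Lemma 1, some extremal $v$ of $A^+$ has cokernel equivalent to $x$ and kernel equivalent to $y$. By Lemma 7, $u=g(v\oplus1_{n-1})h$. By Lemma 4, $g\simeq g_0\oplus1_{n-1}$ and $h\simeq h_0\oplus1_{n-1}$. So $u$ is homotopic through extremals to $g_0vh_0\oplus1_{n-1}$. ∎

**Injectivity.** Let $u,v$ be extremals of $A^+$ with the same class in $K_e(A)$, and let $I,J$ be their defect ideals. Their images in $A^+/(I+J)$ have the same index in $K_0(I+J)=K_0(I)\oplus K_0(J)$. So their cokernels have the same class in $K_0(I)$, and their kernels have the same class in $K_0(J)$. Weak cancellation and Lemma 7 give $u=gvh$.

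Let $x,y$ be the cokernel and kernel of $v$. For unitaries $k_1\in xAx$, $k_2\in yAy$ and $k\in(1-y)A^+(1-y)$, we have $(k_1+vkv^*)\,v\,(k^*+k_2)=v$. Thus $u=g'vh'$, where

$$g'=g(k_1+vkv^*),\qquad h'=(k^*+k_2)h.$$

In $K_1(A^+)$, these unitaries have classes

$$[g']=[g]+[k_1]+[k],\qquad [h']=[h]+[k_2]-[k].$$

The three corners are $K_1$-surjective by §5, and they are full in $I$, $J$ and $A^+$ respectively. The class $[g]+[h]$ vanishes in $K_1(A^+/(I+J))$, so it comes from $K_1(I)\oplus K_1(J)$. We can therefore choose $k_1,k_2$ with $[g]+[h]+[k_1]+[k_2]=0$. Then choose $k$ with $[k]=[h]+[k_2]$.

Now $[g']=[h']=0$. By $K_1$-injectivity both unitaries are null-homotopic, so $u$ is homotopic to $v$ through extremals. ∎

This completes the proof of (b).

## 8. Extensions

We prove (c) by showing that every projection $e\in R$ is cancellable. Put $K=I\otimes\mathbb K$. Let $T\colon a\oplus e\to b\oplus e$ be unitary, with $e\precsim a,b$.

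Modulo $K$ we have $a\sim b$, by Proposition 3 for $A/I$. Lemma 4 for $A/I$ then gives, modulo $K$, a null-homotopic unitary $W$ on $b\oplus e$ with $We=Te$. Lift $W$ and replace $T$ by $W^*T$. Now $eTe\in e+eKe$.

By (F1) and (2), the perturbation in Lemma 2 can now be made within the image of $(eKe)^+$ in $eRe$. Lemmas 2 and 1 give

$$a\sim f\oplus x,\qquad b\sim f\oplus y,\qquad e\in\langle f\rangle,$$

where $x,y\in eKe$ and $[x]=[y]$ in $K_0(eKe)$.

Put $d=f\oplus x\oplus y$ and $H=dKd$. Both $fKf$ and $H$ are full in $K\cap\langle f\rangle$, which contains $eKe$. So $1-y$ and $1-x$ are full projections of $H^+$ with the same $K_0$-class.

By Proposition 3 for $I$, the hereditary subalgebra $H$ has weak cancellation. By Proposition 3 for $H$, so does $H^+$. Hence $1-y\sim1-x$ in $H^+$. Applying the unital homomorphism $H^+\to dRd$ gives $f\oplus x\sim f\oplus y$, that is, $a\sim b$. ∎

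## References

[AP] P. Ara and F. Perera, *Non-stable K-theory for QB-rings*, Math. Scand. 100 (2007), 265–300.

[BP] L. G. Brown and G. K. Pedersen, *Non-stable K-theory and extremally rich C\*-algebras*, arXiv:0708.3078.

[BP1] L. G. Brown and G. K. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991), 131–149.

[BP2] L. G. Brown and G. K. Pedersen, *On the geometry of the unit ball of a C\*-algebra*, J. Reine Angew. Math. 469 (1995), 113–147.

[BP3] L. G. Brown and G. K. Pedersen, *Extremal K-theory and index for C\*-algebras*, K-Theory 20 (2000), 201–241.

[C] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

[KR] E. Kirchberg and M. Rørdam, *Non-simple purely infinite C\*-algebras*, Amer. J. Math. 122 (2000), 637–666.

[L] H. Lin, *Approximation by normal elements with finite spectra in C\*-algebras of real rank zero*, Pacific J. Math. 173 (1996), 443–489.

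[N] G. Nagy, *Some remarks on lifting invertible elements from quotient C\*-algebras*, J. Operator Theory 21 (1989), 379–386.

[R1] M. A. Rieffel, *Dimension and stable rank in the K-theory of C\*-algebras*, Proc. London Math. Soc. 46 (1983), 301–333.

[R2] M. A. Rieffel, *The homotopy groups of the unitary groups of non-commutative tori*, J. Operator Theory 17 (1987), 237–254.
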